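\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}
\newtheorem{problem}{Open Problem}

\newcommand{\F}{\mathbb F}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fqk}{\mathbb F_{q^k}}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\bff}{\mathbf f}
\newcommand{\bfg}{\mathbf g}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\N}{N}

\title{Higher order MDS codes of dimension four and five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $[n,k]$ code is MDS(3) if any three subspaces spanned by columns of a
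generator matrix intersect as they do for a generic matrix. For fixed $k$, such
a code requires a field of order $\Omega(n^{k-1})$. We construct explicit MDS(3)
codes, in every characteristic, over fields of order $O(n^4)$ for $k=4$ and
$O(n^5)$ for $k=5$. The best exponents known so far, even without explicitness,
were $7$ and $9$. The codes are obtained by projecting a normal rational curve
from a point, and for every $k$ we determine exactly which of the MDS(3)
conditions they satisfy. As a consequence, we obtain maximally recoverable tensor
codes and optimally list-decodable codes whose field size is within a factor
$O(n)$ of the lower bound.
\end{abstract}

\noindent\textbf{Keywords:} Higher order MDS code, Arc, Normal rational curve,
Maximally recoverable code, List decoding

\smallskip
\noindent\textbf{MSC Classification:} 94B05, 51E21, 11T71, 94B27

\section{Introduction}

In~\cite{BGM22}, Brakensiek, Gopi and Makam defined higher order MDS codes in
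order to describe the maximally recoverable tensor codes of~\cite{GHK}.
The columns of a generator matrix of an $[n,k]$ MDS code form an arc in a
projective space of dimension $k-1$, so that two subspaces spanned by columns
meet in the expected dimension. The code is called MDS($\ell$) if the same is
true for $\ell$ such subspaces. The first case that goes beyond the MDS property
is $\ell=3$.

Independently, Roth~\cite{Roth} studied the codes attaining the Singleton bound
for list decoding of Shangguan and Tamo~\cite{ST}. The two notions were shown
in~\cite{BGM23} to correspond under duality. We refer to~\cite{BG} for an
overview of these connections.

The basic problem is to determine the least order $Q(n,k)$ of a field over which
an $[n,k]$ MDS(3) code exists. Let $k$ be fixed. Brakensiek, Dhar and
Gopi~\cite{BDG} proved that $Q(n,k)=\Omega(n^{k-1})$. A counting argument gives
$Q(n,k)=O(n^{2k})$, see~\cite{BGM22}, and choosing the columns one at a time
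lowers the exponent to $2k-1$. Closing the gap between the lower and the upper
bound is the first question posed in~\cite[Section~1.3]{BDG}. The second asks for
explicit codes that do as well as counting.

The exponent $2k-1$ has been beaten for $k=3$, where fields of order $O(n^3)$
suffice~\cite{BDG}. Recently, Pavese and Riet~\cite{PR} and Feneux, Neri and
Santonastaso~\cite{FNS} gave such codes in every characteristic. For $k=4$ and
$k=5$, the constructions in~\cite{BDG} need fields of order $O(n^7)$ and
$O(n^{50})$. As far as we know, no exponent smaller than $2k-1$ has been obtained
for any $k>3$.

In this paper, we study the codes obtained by evaluating the polynomials of
\begin{equation}\label{e:V}
V_\lambda=\left\{\sum_{i=0}^k a_iX^i\in\Fqk[X]\colon
a_0+a_2\lambda+a_4\lambda^2+\cdots=0\right\}
\end{equation}
on a large subset of $\Fq$, where $\lambda$ has degree $k$ over $\Fq$. We prove
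that they are MDS(3) for $k\le5$. It follows that
\[
\Omega(n^3)\le Q(n,4)\le O(n^4),\qquad \Omega(n^4)\le Q(n,5)\le O(n^5).
\]
Hence, in these two dimensions the second question has a positive answer, and the
gap in the first shrinks from a factor $n^k$ to a factor $n$. We do not close
this last gap, and we do not improve the bounds on $Q(n,k)$ for $k\ge6$. However,
for every $k$ our codes satisfy all the conditions involving a hyperplane, and
the known lower bound is derived from those alone.

Some of our tools come from the case $k=3$. As in~\cite{BDG}, each MDS(3)
condition is written as $D(\lambda)\neq0$, with $D$ a polynomial of small degree
over $\Fq$, and the evaluation points are chosen so that $D$ cannot be a nonzero
multiple of the minimal polynomial of $\lambda$. We use the multiplicative form
of this device, which is due to~\cite{FNS}. Projections of normal rational curves
are used in~\cite{PR}, and one of the codes found there is the case $k=3$, $q$
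even, of ours (see Remark~\ref{r:geometry}). The new point is the proof that
$D\neq0$ in higher dimension. For the space~\eqref{e:V}, the identity $D=0$
forces a certain rational function of $X$ to be a function of $X^2$, and the
fibres of such a function contain too few evaluation points. This halving of the
number of roots recalls the argument used by Berlekamp for negacyclic
codes~\cite[Chapter~9]{Ber}.

\subsection{Organization of the paper}

Section~\ref{s:known} recalls the definition of MDS(3) codes and the bounds
available in the literature. In Section~\ref{s:construction}, we define the codes
and translate the MDS(3) conditions into statements on triples of polynomials.
Section~\ref{s:cases} decides each of these conditions, and its outcome is
collected in Theorems~\ref{t:summary} and~\ref{t:main}.
Section~\ref{s:applications} deals with tensor codes and list decoding.
Section~\ref{s:conclusions} explains why the method stops at $k=5$ and lists two
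open problems.

\subsection{Notation}

Throughout, $q$ is a prime power and $n\ge k\ge3$ are integers. An $[n,k]$
\emph{code} over a field $\F$ is a $k$-dimensional subspace of $\F^n$. It is
\emph{MDS} if any $k$ columns of a generator matrix $G$ are linearly independent.
For a set $A$ of coordinates, $G_A$ is the subspace of $\F^k$ spanned by the
columns of $G$ indexed by $A$.

We write $\F[X]_{\le d}$ for the space of polynomials of degree at most $d$, and
$\pi_A=\prod_{t\in A}(X-t)$ for a finite set $A\subseteq\F$. In any
characteristic, each $f\in\F[X]$ can be written uniquely as
\[
f=f^+(X^2)+Xf^-(X^2),\qquad f^+,f^-\in\F[Y].
\]
The maps $f\mapsto f^+$ and $f\mapsto f^-$ are linear, and
\begin{equation}\label{e:rules}
f^+(0)=f(0),\qquad (Xf)^+=Yf^-,\qquad (X^2f)^+=Yf^+.
\end{equation}
The norm of $\lambda\in\Fqk$ over $\Fq$ is denoted by $\N_{q^k/q}(\lambda)$.
The statements of~\cite{BDG} are numbered as in the arXiv version.

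\section{Higher order MDS codes and admissible triples}\label{s:known}

\begin{defn}\cite{BGM22}
An $[n,k]$ code over $\F$ with generator matrix $G$ is \emph{MDS(3)} if
\[
\dim(G_{A_1}\cap G_{A_2}\cap G_{A_3})=\dim(W_{A_1}\cap W_{A_2}\cap W_{A_3})
\]
for all sets $A_1,A_2,A_3$ of at most $k$ coordinates, where $W$ is a
$k\times n$ matrix of independent indeterminates over $\F$.
\end{defn}

Only some of the triples have to be checked.

\begin{defn}
A triple $\A=(A_1,A_2,A_3)$ of sets of coordinates is \emph{admissible} if
\begin{enumerate}[$(i)$]
\item $|A_1|+|A_2|+|A_3|=2k$, and $|A_i|\le k-1$ for $i=1,2,3$;
\item $A_1\cap A_2\cap A_3=\emptyset$;
\item $|A_i\cap A_j|+|A_h|\le k$ whenever $\{i,j,h\}=\{1,2,3\}$.
\end{enumerate}
\end{defn}

By $(i)$ and $(iii)$, an admissible triple satisfies
\begin{equation}\label{e:union}
|A_i\cup A_j|=2k-|A_h|-|A_i\cap A_j|\ge k,\qquad \{i,j,h\}=\{1,2,3\}.
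\end{equation}

\begin{thm}\cite[Corollary 2.2]{BDG}\label{t:criterion}
An $[n,k]$ MDS code with generator matrix $G$ is MDS(3) if and only if
$G_{A_1}\cap G_{A_2}\cap G_{A_3}=\{0\}$ for every admissible triple.
\end{thm}

The best known lower bound on the field size depends on triples of a single type.

\begin{thm}\cite[Theorem 1.6 and Lemma 3.1]{BDG}\label{t:lower}
Let $G$ generate an $[n,k]$ MDS code over $\F$. Assume that
$G_{A_1}\cap G_{A_2}\cap G_{A_3}=\{0\}$ whenever $|A_1|=2$ and $A_2$, $A_3$ are
distinct sets of size $k-1$ disjoint from $A_1$. Then
$|\F|\ge\binom{n-2}{k-1}-1$. In particular, $Q(n,k)\ge\binom{n-2}{k-1}-1$.
\end{thm}

\subsection{Known results for $k=3$}

An $[n,3]$ MDS(3) code corresponds to a plane arc in which no three secants with
pairwise disjoint pairs of endpoints are concurrent. Counting gives fields of
order $O(n^5)$ \cite{Roth}, and a logarithmic factor is saved in~\cite{KMG}.
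The following codes are defined over $\F_{q^3}$.
\begin{itemize}
\item In~\cite[Theorem 1.13]{BDG}, Reed--Solomon codes of length $q/7$ are
obtained for suitable powers $q$ of $7$, with evaluation points of the form
$y+\theta y^2$, $y\in\Fq$.
\item In~\cite{FNS}, Reed--Solomon codes of length about $q/2$ for $q$ odd, and
about $q/3$ for $q$ even, are obtained from hyperbolas and ellipses.
\item In~\cite{PR}, codes of length at least $q$ are obtained for every $q$, by
projecting a twisted cubic or a normal rational quartic.
\end{itemize}
It is not known whether $Q(n,3)=O(n^2)$.

\subsection{Known results for $k>3$}

\begin{thm}\cite[Theorems 1.12, 1.14 and 1.15]{BDG}
There are explicit $[n,k]$ MDS(3) codes over fields of order $O(n^7)$ for $k=4$,
of order $O(n^{50})$ for $k=5$, and of order $n^{k^{O(k)}}$ for any $k$.
\end{thm}

For $k=4$ this matches the exponent $2k-1$, whereas for $k=5$ the non-explicit
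bound $O(n^9)$ is better. The deterministic construction in~\cite{CGG} improves
the last bound when $k$ is proportional to $n$, but its field size is not
polynomial in $n$ for fixed $k$.

\section{A construction in $\PG(k-1,q^k)$}\label{s:construction}

\subsection{The codes $\C_{\lambda,S}$}

\begin{construction}\label{c:main}
Let $\lambda\in\Fqk$ have degree $k$ over $\Fq$, and let $S\subseteq\Fq^*$ be a
set of $n\ge k$ elements such that
\begin{enumerate}[(C1)]
\item distinct elements of $S$ have distinct squares;
\item if $k$ is even, then $\N_{q^k/q}(\lambda)$ is not a product of $2k$
elements of $S$, repetitions being allowed.
\end{enumerate}
The space~\eqref{e:V} is
$V_\lambda=\{f\in\Fqk[X]_{\le k}\colon f^+(\lambda)=0\}$, and has dimension $k$.
Define
\[
\C_{\lambda,S}=\{(f(t))_{t\in S}\colon f\in V_\lambda\}\subseteq\Fqk^n.
\]
\end{construction}

For $k=4$ and $k=5$, the code has a generator matrix with columns
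\[
(t,\ t^3,\ t^2-\lambda,\ t^4-\lambda t^2)\quad\text{and}\quad
(t,\ t^3,\ t^5,\ t^2-\lambda,\ t^4-\lambda t^2),\qquad t\in S,
\]
respectively.

\begin{prop}\label{p:mds}
The code $\C_{\lambda,S}$ is an $[n,k]$ MDS code.
\end{prop}
\begin{proof}
Suppose that a nonzero $f\in V_\lambda$ vanishes on a set $A\subseteq S$ of size
$k$. Then $f$ is a scalar multiple of $\pi_A$, so $\pi_A^+(\lambda)=0$. The
polynomial $\pi_A^+$ has coefficients in $\Fq$ and degree at most $k/2$, and
$\pi_A^+(0)=\pi_A(0)\neq0$. This is impossible, since $\lambda$ has degree $k$.
\end{proof}

We now check that (C1) and (C2) allow a length proportional to $q$.

\begin{prop}\label{p:sets}
Let $\lambda$ be a primitive element of $\Fqk$, and let $n\ge k$. There is an
explicit set $S\subseteq\Fq^*$ of size $n$ satisfying {\rm(C1)} and {\rm(C2)} in
each of the following cases:
\begin{enumerate}[$(i)$]
\item $k$ is odd, $q$ is even and $n\le q-1$;
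\item $k$ is odd, $q$ is odd and $n\le(q-1)/2$;
\item $k$ is even, $q\equiv3\pmod4$ and $n\le(q-1)/2$;
\item $k$ is even, $q$ is a power of $4$ and $n\le(q-1)/3$;
\item $k$ is even, $q$ is arbitrary and $n\le q/(2k)$.
\end{enumerate}
\end{prop}
\begin{proof}
The element $\omega=\N_{q^k/q}(\lambda)^{-1}$ generates $\Fq^*$.
In cases $(i)$, $(ii)$ and $(v)$, take $S=\{\omega^j\colon0\le j<n\}$. Condition
(C1) is automatic for $q$ even, and follows from $n\le(q-1)/2$ for $q$ odd. In
case $(v)$, a product of $2k$ elements of $S$ equals $\omega^j$ with
$0\le j\le2k(n-1)<q-2$, whereas $\N_{q^k/q}(\lambda)=\omega^{q-2}$.

In cases $(iii)$ and $(iv)$, as in~\cite[Corollary 3.7]{FNS}, take $S$ inside the
group of nonzero squares, respectively cubes. This is a proper subgroup of
$\Fq^*$, so it does not contain the generator $\N_{q^k/q}(\lambda)$. In case
$(iii)$ it does not contain $-1$ either, which gives (C1).
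\end{proof}

\begin{rem}\label{r:geometry}
The arc of $\PG(k-1,q^k)$ associated with $\C_{\lambda,S}$ is the projection of
the points $(1:t:\ldots:t^k)$, $t\in S$, of a normal rational curve from the
point $(1:0:\lambda:0:\lambda^2:\ldots)$ of $\PG(k,q^k)$. For $k=3$ and $q$ even,
replacing $t$ and $\lambda$ by their inverses gives the projection
of~\cite[Theorem 2.3]{PR}.
\end{rem}

\subsection{The relations of an admissible triple}

In this subsection, $S$ is any subset of $\Fq$, and $\A=(A_1,A_2,A_3)$ is an
admissible triple of subsets of $S$. We set $\Pi=\pi_{A_1}\pi_{A_2}\pi_{A_3}$,
which is a monic polynomial of degree $2k$.

\begin{defn}
A \emph{relation} of $\A$ over an extension $\F$ of $\Fq$ is a triple
$\bff=(f_1,f_2,f_3)\in\F[X]^3$ such that
\[
f_1+f_2+f_3=0,\qquad \pi_{A_i}\mid f_i\quad(i=1,2,3).
\]
Its \emph{degree} is the largest degree of its entries. We denote by
$\delta(\A)$ the least degree of a nonzero relation over $\Fq$.
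\end{defn}

The relations over $\F$ form an $\F[X]$-module. Let $R$ be the $\Fq$-space of the
relations over $\Fq$ of degree at most $k$. Counting unknowns and equations, we
get
\begin{equation}\label{e:dimR}
\dim_{\Fq}R\ge\sum_{i=1}^3(k+1-|A_i|)-(k+1)=2.
\end{equation}
In particular, $\delta(\A)\le k$. The linear equations defining $R$ have
coefficients in $\Fq$. Hence, a basis of $R$ is also an $\F$-basis of the space
of relations over $\F$ of degree at most $k$.

\begin{lem}\label{l:translate}
Let $V$ be a $k$-dimensional subspace of $\F[X]$ whose evaluation on $S$ is an
$[n,k]$ MDS code with generator matrix $G$. Then
$G_{A_1}\cap G_{A_2}\cap G_{A_3}\neq\{0\}$ if and only if $\A$ has a nonzero
relation over $\F$ with all its entries in $V$.
\end{lem}
\begin{proof}
Identify the column indexed by $t$ with the linear form $f\mapsto f(t)$ on $V$.
The annihilator of $G_{A_i}$ is $V_i=\{f\in V\colon\pi_{A_i}\mid f\}$, and it has
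dimension $k-|A_i|$ because the code is MDS. The intersection of the $G_{A_i}$ is
trivial if and only if $V_1+V_2+V_3=V$. The dimensions of the $V_i$ add up to
$k$, so this happens if and only if the sum is direct.
\end{proof}

The next lemma is a special case of the theory of $\mu$-bases of Cox, Sederberg
and Chen~\cite{CSC}. We give a direct proof. For two relations, put
$[\bff,\bfg]=f_1g_2-f_2g_1$.

\begin{lem}\label{l:basis}
Let $\bff$ be a nonzero relation over $\Fq$ of degree $\delta(\A)$.
\begin{enumerate}[$(i)$]
\item If $\delta(\A)=k$, then $R$ has a basis $\bff,\bfg$ with $[\bff,\bfg]=\Pi$.
\item If $\delta(\A)=k-1$, then $\bff,X\bff$ is a basis of $R$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\bfg\in R$. Since the entries of a relation have sum zero,
\[
[\bff,\bfg]=f_1g_2-f_2g_1=f_2g_3-f_3g_2=f_3g_1-f_1g_3.
\]
Thus $[\bff,\bfg]$ is divisible by $\pi_{A_i}\pi_{A_j}$ for all $i\neq j$. No
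element lies in all three sets, so $\Pi$ divides $[\bff,\bfg]$.

We claim that $[\bff,\bfg]=0$ implies $\bfg\in\Fq[X]\,\bff$. Indeed, in this case
$\bfg=(a/b)\bff$ with coprime $a,b\in\Fq[X]$. If $ua+vb=1$, then
$\bff/b=u\bfg+v\bff$ is a relation. By the minimality of the degree of $\bff$,
the polynomial $b$ is constant.

If $\delta(\A)=k$, then $\deg[\bff,\bfg]\le2k$. So $\bfg\mapsto[\bff,\bfg]$ is a
linear map from $R$ to $\Fq\Pi$, and its kernel is $\Fq\bff$ by the claim.
Together with~\eqref{e:dimR}, this gives $(i)$.
If $\delta(\A)=k-1$, then $\deg[\bff,\bfg]<2k$, so $[\bff,\bfg]=0$ for every
$\bfg\in R$. The claim gives $(ii)$.
\end{proof}

\begin{lem}\label{l:count}
Let $\bff$ be a nonzero relation over $\Fq$ of degree at most $k-1$. Write
$\bff=h\cdot(u_1,u_2,u_3)$, where $h=\gcd(f_1,f_2,f_3)$. Then $u_1$, $u_2$, $u_3$
are nonzero and pairwise coprime, and
\begin{equation}\label{e:count}
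2k\le2\deg h+z_1+z_2+z_3,
\end{equation}
where $z_i$ is the number of distinct roots of $u_i$ in $S$.
\end{lem}
\begin{proof}
Suppose that one entry, say $f_3$, is zero. Then $f_1=-f_2$ is a nonzero
polynomial of degree at most $k-1$ vanishing on $A_1\cup A_2$,
against~\eqref{e:union}. So the $u_i$ are nonzero. They have sum zero and no
common factor, hence they are pairwise coprime.

There are $2k$ pairs $(t,i)$ with $t\in A_i$. Each root of $h$ occurs in at most
two of them, because $A_1\cap A_2\cap A_3=\emptyset$. Each of the remaining pairs
satisfies $u_i(t)=0$. This proves~\eqref{e:count}.
\end{proof}

\section{The triple intersections of $\C_{\lambda,S}$}\label{s:cases}

From now on, $\lambda$ and $S$ are as in Construction~\ref{c:main}, $G$ is a
generator matrix of $\C_{\lambda,S}$, and $\A$ is an admissible triple of subsets
of $S$. We distinguish three cases, according to the value of $\delta(\A)$.

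In the first two cases, $R$ has a basis $\bff,\bfg$ by Lemma~\ref{l:basis}. Set
\begin{equation}\label{e:D}
D=\begin{vmatrix}f_1^+&g_1^+\\ f_2^+&g_2^+\end{vmatrix}\in\Fq[Y].
\end{equation}
Every relation over $\Fqk$ of degree at most $k$ has the form $a\bff+b\bfg$ with
$a,b\in\Fqk$. Its entries lie in $V_\lambda$ if and only if the first two do,
that is, if and only if
\[
af_1^+(\lambda)+bg_1^+(\lambda)=af_2^+(\lambda)+bg_2^+(\lambda)=0.
\]
Therefore, by Proposition~\ref{p:mds} and Lemma~\ref{l:translate},
\begin{equation}\label{e:iff}
G_{A_1}\cap G_{A_2}\cap G_{A_3}=\{0\}\quad\Leftrightarrow\quad D(\lambda)\neq0.
\end{equation}

\subsection{Case 1: $\delta(\A)=k$}

\begin{prop}\label{p:case1}
If $\delta(\A)=k$, then $G_{A_1}\cap G_{A_2}\cap G_{A_3}=\{0\}$.
\end{prop}
\begin{proof}
Choose the basis so that $[\bff,\bfg]=\Pi$. By~\eqref{e:rules}, and since $\Pi$
has even degree,
\[
D(0)=\Pi(0)=\prod_{i=1}^3\prod_{t\in A_i}t\neq0.
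\]
The entries of the matrix in~\eqref{e:D} have degree at most
$\lfloor k/2\rfloor$. If $k$ is odd, then $D$ is a nonzero polynomial over $\Fq$
of degree at most $k-1$, so $D(\lambda)\neq0$.

Let $k$ be even. For any $f$ of degree at most $k$, the coefficient of $Y^{k/2}$
in $f^+$ is the coefficient of $X^k$ in $f$. Hence, the coefficient of $Y^k$ in
$D$ equals that of $X^{2k}$ in $[\bff,\bfg]$, and $D$ is monic of degree $k$. If
$D(\lambda)=0$, then $D$ is the minimal polynomial of $\lambda$, and
$D(0)=(-1)^k\N_{q^k/q}(\lambda)=\N_{q^k/q}(\lambda)$. This contradicts (C2).
In both cases the assertion follows from~\eqref{e:iff}.
\end{proof}

\subsection{Case 2: $\delta(\A)=k-1$}

Here the constant term of $D$ vanishes, and we have to exclude that $D=0$.

\begin{lem}\label{l:even}
If $\bff$ is a nonzero relation over $\Fq$ of degree at most $k-1$, then
$f_1^+f_2^--f_2^+f_1^-\neq0$.
\end{lem}
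\begin{proof}
Use the notation of Lemma~\ref{l:count}, and let $e=\max_i\deg u_i$, so that
$\deg h+e\le k-1$. Assume that $f_1^+f_2^-=f_2^+f_1^-$. Since $f_2\neq0$, there
are coprime $v_1,v_2\in\Fq[Y]$ with
\[
(f_1^+,f_1^-)=\frac{v_1}{v_2}\,(f_2^+,f_2^-).
\]
It follows that
\[
\frac{u_1}{u_2}=\frac{f_1}{f_2}=\frac{v_1(X^2)}{v_2(X^2)}.
\]
The first and the last fraction are both in lowest terms. Thus $u_1$ and $u_2$
are polynomials in $X^2$, and so is $u_3=-u_1-u_2$. By (C1), a nonzero polynomial
in $X^2$ of degree at most $e$ has at most $e/2$ roots in $S$.
Then~\eqref{e:count} yields
\[
2k\le2\deg h+\frac{3e}2\le2(\deg h+e)\le2k-2,
\]
a contradiction.
\end{proof}

\begin{prop}\label{p:case2}
If $\delta(\A)=k-1$, then $G_{A_1}\cap G_{A_2}\cap G_{A_3}=\{0\}$.
\end{prop}
\begin{proof}
By Lemma~\ref{l:basis}, we may take $\bff$ of degree $k-1$ and $\bfg=X\bff$.
By~\eqref{e:rules},
\[
D=Y\,(f_1^+f_2^--f_2^+f_1^-).
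\]
The second factor is nonzero by Lemma~\ref{l:even}, and its degree is at most
\[
\left\lfloor\frac{k-1}2\right\rfloor+\left\lfloor\frac{k-2}2\right\rfloor=k-2.
\]
So $D$ is a nonzero polynomial over $\Fq$ of degree at most $k-1$. Hence
$D(\lambda)\neq0$, and~\eqref{e:iff} applies.
\end{proof}

\subsection{Case 3: $\delta(\A)\le k-2$}

\begin{prop}\label{p:case3}
If $\delta(\A)\le k-2$, then $G_{A_1}\cap G_{A_2}\cap G_{A_3}\neq\{0\}$. This
case can occur only if $k\ge6$ and $|A_i|\le k-2$ for $i=1,2,3$.
\end{prop}
\begin{proof}
Let $\bff$ be a nonzero relation over $\Fq$ of degree at most $k-2$.
By~\eqref{e:rules}, the entries of the relation $(X^2-\lambda)\bff$ lie in
$V_\lambda$. So the first assertion follows from Lemma~\ref{l:translate}.

By Lemma~\ref{l:count}, each $f_i$ is a nonzero multiple of $\pi_{A_i}$, whence
$|A_i|\le k-2$. With the notation of that lemma and $e=\max_i\deg u_i$, we have
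$\deg h+e\le k-2$, and~\eqref{e:count} gives
\[
2k\le2\deg h+3e\le2(k-2)+e.
\]
Therefore $4\le e\le k-2$, that is, $k\ge6$.
\end{proof}

\subsection{Summary}

Propositions~\ref{p:mds}, \ref{p:case1}, \ref{p:case2} and~\ref{p:case3},
combined with Theorem~\ref{t:criterion}, give the following description.

\begin{thm}\label{t:summary}
Let $k\ge3$, and let $\lambda$ and $S$ be as in Construction~\ref{c:main}. Then
$\C_{\lambda,S}$ is an $[n,k]$ MDS code over $\Fqk$, and the following hold.
\begin{itemize}
\item An admissible triple $\A$ satisfies
$G_{A_1}\cap G_{A_2}\cap G_{A_3}=\{0\}$ if and only if $\delta(\A)\ge k-1$.
\item The intersection is trivial for every admissible triple containing a set of
size $k-1$.
\item If $k\le5$, then $\C_{\lambda,S}$ is MDS(3).
\end{itemize}
\end{thm}

\begin{thm}\label{t:main}
Let $n\ge5$.
\begin{enumerate}[$(i)$]
\item There is an explicit $[n,4]$ MDS(3) code over $\F_{q^4}$ for every prime
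power $q\ge8n$. If $q\equiv3\pmod4$, then $q\ge2n+1$ suffices, and if $q$ is a
power of $4$, then $q\ge3n+1$ suffices.
\item There is an explicit $[n,5]$ MDS(3) code over $\F_{q^5}$ for every prime
power $q\ge2n+1$. If $q$ is even, then $q\ge n+1$ suffices.
\end{enumerate}
In particular, for $k\in\{4,5\}$, fields of order $O(n^k)$ suffice in any fixed
characteristic, and
\[
\binom{n-2}{k-1}-1\le Q(n,k)\le(2^k+o(1))\,n^k.
\]
\end{thm}
\begin{proof}
Assertions $(i)$ and $(ii)$ follow from Theorem~\ref{t:summary} and
Proposition~\ref{p:sets}. Every prime $p$ has a power $q$ with $8n\le q<8pn$,
which gives the statement on the characteristic. By the prime number theorem for
arithmetic progressions, there is a prime $q\equiv3\pmod4$ with
$2n+1\le q\le(2+o(1))n$. This gives the upper bound on $Q(n,k)$. The lower bound
is Theorem~\ref{t:lower}.
\end{proof}

The triples in Theorem~\ref{t:lower} are admissible and contain a set of size
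$k-1$. So Theorem~\ref{t:summary} and Proposition~\ref{p:sets} also show that
this lower bound is almost the best that can be derived from its hypothesis, in
every dimension.

\begin{cor}
For every fixed $k\ge3$, there are explicit $[n,k]$ MDS codes over fields of
order $(2^k+o(1))n^k$ that satisfy the hypothesis of Theorem~\ref{t:lower}.
\end{cor}

\section{Codes associated with $\C_{\lambda,S}$}\label{s:applications}

Let $\mathcal P$ be the $[3,2]$ parity check code and let $\C$ be an $[n,n-r]$
code. The \emph{tensor code} $\mathcal P\otimes\C$ consists of the $3\times n$
matrices whose columns have sum zero and whose rows belong to $\C$. It is
\emph{maximally recoverable} if it corrects every erasure pattern that is
corrected by the tensor product of two generic codes with the same parameters.

The code $\C$ is \emph{LD-MDS$(\le2)$} if it is MDS and, for every vector $y$ and
all distinct $c_1,c_2,c_3\in\C$,
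\[
d(c_1,y)+d(c_2,y)+d(c_3,y)>2r,
\]
where $d$ is the Hamming distance. These are the codes that attain the
generalized Singleton bound for average-radius list decoding with lists of size
at most two.

\begin{thm}\label{t:equiv}
Let $\C$ be a linear code.
\begin{enumerate}[$(i)$]
\item {\rm\cite{BGM22,Roth}} $\C$ is MDS(3) if and only if $\C^\perp$ is MDS(3).
\item {\rm\cite{BGM22}} $\mathcal P\otimes\C$ is maximally recoverable if and
only if $\C$ is MDS(3).
\item {\rm\cite{BGM23}} $\C$ is LD-MDS$(\le2)$ if and only if $\C^\perp$ is
MDS(3).
\end{enumerate}
\end{thm}

\begin{cor}
Let $r\in\{4,5\}$ and $n>r$. There is an explicit $[n,n-r]$ code $\C$, over a
field of order $(2^r+o(1))n^r$, such that $\C$ is LD-MDS$(\le2)$ and
$\mathcal P\otimes\C$ is maximally recoverable. Each of these two properties
requires a field of order at least $\binom{n-2}{r-1}-1$.
\end{cor}
\begin{proof}
By Theorem~\ref{t:equiv}, each property holds if and only if $\C^\perp$ is an
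$[n,r]$ MDS(3) code. Now apply Theorem~\ref{t:main} with $k=r$.
\end{proof}

\section{Conclusions}\label{s:conclusions}

We have shown that the upper bound $Q(n,k)=O(n^k)$, previously known for $k=3$,
also holds for $k=4$ and $k=5$, with explicit codes in every characteristic. In
all three dimensions, the exponent is now known up to an additive error of one.
The restriction $k\le5$ does not depend on our choice of the centre of
projection. The following result shows that for larger $k$ no centre works when
$n$ is proportional to $q$ and $q$ is large.

\begin{prop}
Let $k\ge6$, and let $S\subseteq\Fq$ have size $n\ge k+6$, with
$\binom n4>2q^3$. Let $\F$ be any extension of $\Fq$, and let $V$ be any
hyperplane of $\F[X]_{\le k}$. Then the evaluation of $V$ on $S$ is not an
$[n,k]$ MDS(3) code.
\end{prop}
\begin{proof}
We may assume that the code is an $[n,k]$ MDS code. By the pigeonhole principle,
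there are distinct $4$-subsets $B_1,B_2,B_3$ of $S$ such that the polynomials
$\pi_{B_i}$ differ only in their constant terms $c_i$. The sets $B_i$ are
pairwise disjoint, and
\[
(c_2-c_3)\pi_{B_1}+(c_3-c_1)\pi_{B_2}+(c_1-c_2)\pi_{B_3}=0.
\]
Choose a set $T\subseteq S\setminus(B_1\cup B_2\cup B_3)$ of size $k-6$. The
triple $(B_1\cup T,B_2\cup T,B_3)$ is admissible. Multiplying the identity above
by $\pi_T$, we obtain a relation $\bff$ of this triple of degree $k-2$. The
relations $u\bff$ with $u\in\F[X]_{\le2}$ form a three-dimensional space, and
having all entries in $V$ imposes at most two linear conditions on it. The
assertion follows from Lemma~\ref{l:translate} and Theorem~\ref{t:criterion}.
\end{proof}

Higher dimensions therefore call for a different construction.

\begin{problem}
Decide whether $Q(n,k)=O(n^k)$ for every fixed $k\ge6$. As a first step, find an
exponent smaller than $2k-1$ for $k=6$.
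\end{problem}

The remaining factor $n$ in Theorem~\ref{t:main} is the analogue of the one that
is still open in the plane.

\begin{problem}
Determine the order of magnitude of $Q(n,4)$ and of $Q(n,5)$.
\end{problem}

\end{document}
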